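\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amsthm,tikz}
\usepackage{hyperref}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newcommand\abs[1]{\lvert #1\rvert}

\begin{document}
\title[Even-cycle decompositions with no odd-$K_4$-minor]
{An elementary proof of the even-cycle decomposition theorem for graphs with no odd-$K_4$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{even-cycle decomposable} if it is an edge-disjoint union of
cycles of even length. Huynh, Oum, and Verdian-Rizi showed that a loopless
$2$-connected Eulerian graph of even size has this property whenever it has no
odd-$K_4$-minor. Their argument rests on the structure theorem of Lov\'asz,
Seymour, Schrijver, and Truemper, and hence on the decomposition of regular
matroids.

We give a short proof of their theorem, including its version for signed
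graphs. It uses nothing beyond Menger's theorem and the basic properties of
blocks.
\end{abstract}

\keywords{even-cycle decomposition, Eulerian graph, odd minor, removable cycle}

\maketitle

\section{Introduction}\label{sec:intro}
An \emph{even-cycle decomposition} of a graph is a family of cycles of even
length that uses each edge exactly once. Since a cycle stays inside one block,
the question of whether such a family exists reduces to loopless $2$-connected
graphs. Such a graph must be Eulerian and have even \emph{size} (number of
edges), and $K_5$ shows that this is not enough. Seymour~\cite{planar} proved
that it is enough for planar graphs, and Zhang extended his result as follows.

\begin{THM}[Zhang~\cite{nok5}]
Let $G$ be a loopless $2$-connected Eulerian graph of even size. If $G$ has no
$K_5$-minor, then $G$ has an even-cycle decomposition.
\end{THM}

Our subject is a counterpart for odd minors, which are defined in
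Section~\ref{sec:sign}.

\begin{THM}[Huynh, Oum, and Verdian-Rizi~\cite{HOV}]\label{thm:main}
Let $G$ be a loopless $2$-connected Eulerian graph of even size. If $G$ has no
odd-$K_4$-minor, then $G$ has an even-cycle decomposition.
\end{THM}

Excluding only odd-$K_5$ would not suffice, as shown by Heo
(see~\cite[Theorem~1.5]{HOV}).

The proof in~\cite{HOV} is the only earlier one that we know of. It makes two
applications of the structure theorem of Lov\'asz, Seymour, Schrijver, and
Truemper (see Gerards~\cite{gerards}), which in turn comes from Seymour's
decomposition of regular matroids~\cite{regular}. It also needs separate
arguments for almost bipartite graphs, for certain planar graphs, and for
separations of orders $2$ and $3$. We give a proof that keeps only the
separations of order~$2$.

Call a cycle \emph{removable} if deleting its edges leaves a $2$-connected
graph, apart from isolated vertices. A minimum counterexample to
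Theorem~\ref{thm:main} has no removable even cycle. Mader~\cite{mader} and
Jackson~\cite{jackson} found removable cycles in all simple $2$-connected
graphs of minimum degree at least $4$, and Conlon~\cite{conlon} found even ones
when the graph is moreover $3$-connected and is not $K_5$. The relevance of
Conlon's theorem is pointed out in~\cite{HOV}, where it is set aside because of
its hypotheses. Indeed, with parallel edges there may be no removable cycle at
all; see Goddyn, van den Heuvel, and McGuinness~\cite{GHM}.

We use none of these results, but we do follow this approach. We choose an even
cycle $C$ and a block $K$ of $G\setminus E(C)$ so that $K$ contains an edge
from every parallel pair and, subject to this, is as large as possible. By
examining a shortest ear of $K$, we find that exactly seven edges lie outside
$K$, and these lead to an odd-$K_4$-minor. Extremal choices of this kind are
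familiar from the study of non-separating cycles, as in Thomassen and
Toft~\cite{TT}. Our treatment of $2$-separations (Lemmas~\ref{lem:sep}
and~\ref{lem:basic}) is a shortened form of the one
in~\cite[Section~6]{HOV}, and we prove it in full.

Section~\ref{sec:sign} sets up the language of signed graphs.
Section~\ref{sec:sep} restricts the separations and the degrees of a minimum
counterexample. Section~\ref{sec:parallel} shows that a pair $(C,K)$ as above
exists, and Section~\ref{sec:proof} completes the proof.

\section{Signed graphs and odd minors}\label{sec:sign}
Graphs are finite and loopless, and may have parallel edges. When we delete
edges, we also discard the resulting isolated vertices. A graph is
\emph{Eulerian} if all its degrees are even. It is \emph{$2$-connected} if it
is connected, has at least two edges, and has no cut vertex. An Eulerian graph
decomposes into cycles, so its blocks are Eulerian and $2$-connected.

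In a \emph{signed graph}, each edge is either \emph{positive} or
\emph{negative}. From now on, a subgraph is called \emph{even} or \emph{odd}
according to the parity of its number of negative edges. (Even cycles are
called \emph{balanced} in~\cite{HOV}.) A \emph{digon} is a pair of parallel
edges of opposite signs. Among three internally disjoint paths with the same
ends, two have the same parity and form an even cycle. Hence, if a signed graph
has no even cycle, then each of its blocks is an edge or an odd cycle.

To \emph{re-sign} at a vertex is to reverse the signs of the edges incident
with it. This preserves the parity of every Eulerian subgraph. \emph{Minors}
are formed by deleting, re-signing, and contracting positive edges. We write
\emph{odd-$K_n$} for $K_n$ with all edges negative. An ordinary graph is
regarded as a signed graph with all edges negative, so that the parity of a
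cycle is that of its length.

Call a signed graph \emph{admissible} if it is $2$-connected, Eulerian, and
even, and has no odd-$K_4$-minor. Theorem~\ref{thm:main} is then a special case
of the following statement, which is~\cite[Theorem~2.3]{HOV}.

\begin{THM}\label{thm:signed}
Every admissible signed graph decomposes into even cycles.
\end{THM}

We will find minors by means of two routine observations.

\begin{LEM}\label{lem:both}
Let $s,t$ be distinct vertices and $Z$ an odd cycle of a $2$-connected signed
graph. Then there are two disjoint paths, possibly trivial, from $\{s,t\}$ to
$Z$. Their union with $Z$ contains $s$-$t$ paths of both parities, and can be
contracted to a digon between $s$ and $t$ without re-signing at $s$ or $t$.
\end{LEM}
\begin{proof}
Menger's theorem gives the paths, each meeting $Z$ only in its last vertex.
These two vertices divide $Z$ into two arcs of opposite parities. Keep one edge
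of each arc and contract all other edges one at a time, first re-signing at an
end outside $\{s,t\}$ if necessary.
\end{proof}

In a subdivision of $K_4$, the six paths corresponding to the edges of $K_4$
are the \emph{branches}, and their ends are the \emph{branch vertices}.

\begin{LEM}\label{lem:k4}
Let $H$ be a subdivision of $K_4$ in a signed graph $G$. Then $G$ has an
odd-$K_4$-minor if either
\begin{enumerate}[(i)]
\item the three subdivided triangles through some branch vertex are odd, or
\item three branches that form a path each contain an edge of a digon of $G$.
\end{enumerate}
\end{LEM}
\begin{proof}
For (i), re-sign and contract each branch to one edge. Then re-sign so that the
three edges at the given vertex are negative. The other three are now negative
too. For (ii), the remaining three branches also form a path, so we can make
them odd by re-signing at branch vertices. Make the given three branches odd by
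exchanging edges within digons, and apply (i).
\end{proof}

\section{Separations and degrees}\label{sec:sep}
For the rest of the paper, suppose that $G$ is a counterexample to
Theorem~\ref{thm:signed} with as few edges as possible. Then $G$ has no
removable even cycle $C$, since $G\setminus E(C)$ would be a smaller
counterexample.

A \emph{$2$-separation} of $G$ is a pair of edge-disjoint subgraphs $G_1,G_2$,
its \emph{sides}, each having an edge, such that $G_1\cup G_2=G$ and the sides
share exactly two vertices $s,t$. As $G$ is $2$-connected, so is each $G_i+st$.
The two sides have the same parity. Moreover, either both sides are Eulerian,
or in each side the vertices of odd degree are exactly $s$ and $t$.

\begin{LEM}\label{lem:sep}
Let $(G_1,G_2)$ be a $2$-separation of $G$ with common vertices $s,t$.
\begin{enumerate}[(i)]
\item If the sides are not Eulerian, then one of them is a single edge.
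\item If they are Eulerian and odd, then one of them is a digon.
\item If they are Eulerian and even, then one of them consists of two digons,
joining $s$ and $t$ respectively to a third vertex.
\end{enumerate}
In particular, the underlying simple graph of one side is a path.
\end{LEM}
\begin{proof}
(i) Each side decomposes into an $s$-$t$ path and cycles. It therefore contains
an $s$-$t$ path of its own parity: take this path if all the cycles are even,
and use Lemma~\ref{lem:both} otherwise. So replacing either side by one edge of
that parity gives an admissible minor of $G$. If both sides have at least two
edges, then both minors are smaller than $G$. Hence each side decomposes into
even cycles and one $s$-$t$ path. The two paths have the same parity and form
an even cycle, so $G$ is not a counterexample.

(ii) Each side contains an odd cycle. By Lemma~\ref{lem:both}, replacing either
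side by a digon gives an admissible minor of $G$. If neither side is a digon,
then both minors are smaller than $G$ and decompose into even cycles. The new
digon is odd, so its edges lie in different cycles of the decomposition. Hence
each side decomposes into even cycles, one even $s$-$t$ path, and one odd
$s$-$t$ path. Joining paths of equal parity again gives a contradiction.

(iii) If all blocks of $G_1$ and $G_2$ were even, then they would all decompose
into even cycles. So we may assume that $G_1$ has an odd block. Since $G_1+st$
is $2$-connected, the blocks of $G_1$ form a chain from $s$ to $t$. Cutting the
chain after its first odd block splits $G_1$ into two odd Eulerian subgraphs
$X$ and $Y$ with one common vertex. By (ii), applied to $(X,Y\cup G_2)$ and to
$(Y,X\cup G_2)$, both $X$ and $Y$ are digons.
\end{proof}

\begin{LEM}\label{lem:basic}
Any two parallel edges of $G$ form a digon, every vertex has degree at least
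$4$, and some edge lies in no digon.
\end{LEM}
\begin{proof}
Two parallel edges of the same sign would be one side of a $2$-separation. By
Lemma~\ref{lem:sep}(iii), the other side would consist of two digons, and $G$
would decompose into two even triangles. This proves the first assertion. As a
digon is odd, it follows that $G$ has at least three vertices.

If some vertex had degree $2$, then Lemma~\ref{lem:sep}(i), with its two edges
as one side, would show that $G$ is an even triangle. Finally, if every edge
lay in a digon, then any cycle of length at least $3$ would be removable, and
could be made even by exchanging an edge within its digon.
\end{proof}

\begin{LEM}\label{lem:degree}
Each vertex of a digon has at most three neighbours in $G$.
\end{LEM}
\begin{proof}
Let $e=uv$ be any edge that lies in no digon, and re-sign so that $e$ is
positive. If $G-\{u,v\}$ were disconnected, there would be a $2$-separation at
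$u,v$ in which each side has a third vertex. By moving $e$ to the other side if
necessary, we could make the sides non-Eulerian, contrary to
Lemma~\ref{lem:sep}(i). Thus $G/e$ is $2$-connected. It is therefore
admissible, and decomposes into even cycles.

It follows that $G\setminus e$ decomposes into even cycles and even $u$-$v$
paths $P_1,\dots,P_k$. Choose such a decomposition with $k$ minimum. Since $u$
has odd degree in $G\setminus e$, the number $k$ is odd, and since $G$ is a
counterexample, $k\ge3$. Let $H=(P_1\cup P_2\cup P_3)+e$. This graph is even
and Eulerian, and it is $2$-connected because it is the union of three cycles
through $e$. If $H\ne G$, then $H$ decomposes into even cycles, exactly one of
which contains $e$. We could then replace $P_1,P_2,P_3$ by even cycles and a
single even path, contrary to the choice of $k$. So $H=G$.

Consequently, both ends of every edge that lies in no digon have degree $4$.
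Since such an edge exists, we also see that $G$ has maximum degree at most $6$.
Thus a vertex of a digon either has degree $4$, or has degree $6$ and all its
edges in digons. In both cases it has at most three neighbours.
\end{proof}

\section{Parallel edges}\label{sec:parallel}
The aim of this section is to delete an even cycle from $G$ so that one of the
remaining blocks contains an edge of every digon.

Let $S$ be the underlying simple graph of $G$, and call an edge of $S$
\emph{double} if it comes from a digon. Let $W$ be the set of vertices that
have degree $3$ in $S$ and are incident with a double edge. A \emph{thread} is
a path of double edges whose ends are in $W$ and whose inner vertices have
degree $2$ in $S$.

Every double edge lies in a thread. Indeed, the ends of a double edge have
degree $2$ or $3$ in $S$ by Lemma~\ref{lem:degree}, and both edges at a vertex
of degree $2$ are double by Lemma~\ref{lem:basic}. So we may extend the edge in
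both directions until we reach $W$. This cannot close a cycle, since that cycle
would be all of $S$ by $2$-connectivity, and not every edge of $S$ is double.

\begin{LEM}\label{lem:fan}
Let $H$ be a subgraph of $S$ that contains a cycle, and let
$y\in W\setminus V(H)$. Then $S$ has three paths from $y$ to $H$ that pairwise
share only $y$ and meet $H$ only in their last vertices.
\end{LEM}
\begin{proof}
Otherwise, Menger's theorem gives a $2$-separation of $G$ with all edges at $y$
on one side and all edges corresponding to $H$ on the other. As $y$ has three
neighbours and $H$ has a cycle, neither side has a path as its underlying
simple graph. This contradicts Lemma~\ref{lem:sep}.
\end{proof}

\begin{LEM}\label{lem:cycle}
If $G$ has a digon, then some cycle of $S$ contains a double edge and every
vertex of $W$.
\end{LEM}
\begin{proof}
Choose a cycle $D$ of $S$ with as many double edges as possible and, subject to
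this, with as many vertices of $W$ as possible. Then $D$ has a double edge.
Suppose that $y\in W\setminus V(D)$. Lemma~\ref{lem:fan} gives paths
$P_a,P_b,P_c$ from $y$ to vertices $a,b,c$ of $D$. These vertices divide $D$
into arcs $D_{ab},D_{ac},D_{bc}$, and $H=D\cup P_a\cup P_b\cup P_c$ is a
subdivision of $K_4$; see Figure~\ref{fig}. The three paths use all edges at
$y$, so we may assume that $P_a$ has a double edge.

The arc $D_{ab}$ has a double edge, as otherwise replacing it by $P_a\cup P_b$
would improve $D$. The same holds for $D_{ac}$. By Lemma~\ref{lem:k4}(ii),
$D_{bc}$ then has no double edge. Since replacing $D_{bc}$ by $P_b\cup P_c$
does not improve $D$, some inner vertex $x$ of $D_{bc}$ is in $W$.

We claim that there is a path $P$ from $x$ to a vertex
$d\in V(H)\setminus\{x,a,y\}$ that contains a double edge and has no edge or
inner vertex in $H$. Let $T$ be the thread starting at $x$, and let $x'$ be its
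other end. The first edge of $T$ is not in $H$, so no edge or inner vertex of
$T$ is in $H$. If $x'\in V(H)$, take $P=T$; here $x'\notin\{a,y\}$ because $x'$
has at most two edges in $H$. Otherwise, Lemma~\ref{lem:fan} gives a path from
$x'$ to $H$ that ends at neither $x$ nor $a$. It meets $T$ only in $x'$, and it
cannot end at $y$, all of whose edges are in $H$. Appending it to $T$ proves
the claim.

By the symmetry between $b$ and $c$, there are three cases.
\begin{itemize}
\item The vertex $d$ is on $D_{bc}$. Replacing the part of $D_{bc}$ between $x$
and $d$ by $P$ gives a cycle with more double edges than $D$.
\item The vertex $d$ is on $D_{ab}\cup P_b$ and $d\ne b$. Delete from $H\cup P$
the part of $D_{bc}$ between $x$ and $b$. This leaves a subdivision of $K_4$
whose branches $ya$, $ac$, $cd$ have double edges.
\item The vertex $d$ is on $P_a$. Deleting $E(P_b)$ from $H\cup P$ leaves a
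subdivision of $K_4$ whose branches $dx$, $xa$, $ac$ have double edges.
\end{itemize}
The first case contradicts the choice of $D$, and in the other two $G$ has an
odd-$K_4$-minor by Lemma~\ref{lem:k4}(ii).
\end{proof}

\begin{figure}
\centering
\tikzset{v/.style={circle,draw,thin,fill=black!50,inner sep=0pt,minimum width=4pt}}
\begin{tikzpicture}[baseline=0pt]
\draw (0,0) circle (1.3);
\draw[line width=1.8pt] (-30:1.3) arc (-30:210:1.3);
\draw[line width=1.8pt] (0,0)--(90:1.3);
\draw (210:1.3)--(0,0)--(-30:1.3);
\node[v,label=above:$a$] at (90:1.3) {};
\node[v,label=left:$b$] at (210:1.3) {};
\node[v,label=right:$c$] at (-30:1.3) {};
\node[v,label=below:$x$] at (270:1.3) {};
\node[v,label=below:$y$] at (0,0) {};
\end{tikzpicture}
\hspace{5em}
\begin{tikzpicture}[baseline=0pt]
\fill[black!12] (0,-.85) ellipse (2.2 and .7);
\node at (1.8,-.85) {$K$};
\node[v,label=above:$z$] (z) at (-.6,1.1) {};
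\node[v,label=above:$w$] (w) at (.6,1.1) {};
\node[v,label=below:$s$] (s) at (-1.1,-.6) {};
\node[v,label=below:$r$] (r) at (0,-.6) {};
\node[v,label=below:$t$] (t) at (1.1,-.6) {};
\draw (z)--(w) (z)--(s)--(w) (z)--(r)--(w) (z)--(t)--(w);
\end{tikzpicture}
\caption{Left: the graph $H$ of Lemma~\ref{lem:cycle}, where each thick branch
has a double edge. Right: the configuration reached in
Section~\ref{sec:proof}.}
\label{fig}
\end{figure}

\begin{PROP}\label{prop:start}
There are an even cycle $C$ of $G$ and a block $K$ of $G\setminus E(C)$ such
that $K$ contains an edge of every digon of $G$.
\end{PROP}
\begin{proof}
Since $G$ is $2$-connected and is not a cycle, it has an even cycle. If $G$ has
no digon, then any even cycle and any remaining block will do.

Otherwise, Lemma~\ref{lem:cycle} gives a cycle $D$ of $G$ that passes through
all of $W$ and contains exactly one edge $f$ of some digon $\{f,f'\}$. The
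Eulerian graph $G\setminus E(D)$ has a cycle $C$ through $f'$. By exchanging
$f$ and $f'$ between $D$ and $C$ if necessary, we may assume that $C$ is even.
Let $K$ be the block of $G\setminus E(C)$ containing $D$. As an even cycle, $C$
uses at most one edge of each digon. So every thread lifts to a path of
$G\setminus E(C)$. This path has both ends in $K$, and therefore lies in $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:signed}}\label{sec:proof}
We now enlarge $K$ as far as we can and determine what is left.

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Choose $C$ and $K$ as in Proposition~\ref{prop:start} with $\abs{E(K)}$
maximum, and let $R=G\setminus E(K)$. Both $K$ and $R$ are Eulerian. The graph
$R$ is simple because $K$ contains an edge of every digon. It contains $C$, and
$R\ne C$ because $C$ is not removable.

Call the vertices of $K$ \emph{terminals}. Every other vertex has degree at
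least $4$ in $R$. An \emph{ear} is a path of $R$ between two distinct
terminals. Ears exist since $G$ is $2$-connected, and the union of $K$ with any
ear is $2$-connected. So the maximality of $K$ implies the following.
\begin{enumerate}
\item[(1)] \emph{Every even cycle of $R$ shares an edge with every ear.}
\end{enumerate}

Let $Q$ be any shortest ear, let $s,t$ be its ends, and let
$F=R\setminus E(Q)$. By (1), each block of $F$ is an edge or an odd cycle. The
edges that lie on no cycle of $F$ thus form a forest whose vertices of odd
degree are exactly $s$ and $t$. This forest is an $s$-$t$ path $Q'$, and it is
the only $s$-$t$ path in $F$.

Call the components of $F\setminus E(Q')$ \emph{pieces}. A piece meets $Q'$ in
at most one vertex, since no edge of $Q'$ lies on a cycle of $F$. Call a vertex
of a piece \emph{light} if it has degree $2$ in $F$. A light vertex is not on
$Q'$, so it is either an inner vertex of $Q$ or a terminal other than $s$ and
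$t$.
\begin{enumerate}
\item[(2)] \emph{Every piece has a cycle with at most one vertex that is not
light. In particular, this cycle has two consecutive light vertices.}
\end{enumerate}
If the piece is a cycle, take the piece itself. Otherwise it has at least two
end-blocks, and we take one that meets $Q'$ at most in its cut vertex. The
second assertion holds because $R$ is simple.

Suppose that $Q$ is a single edge. Then $C$ contains $Q$ by (1), and so
$C=Q\cup Q'$. As $R\ne C$, there is a piece. By (2), it has an edge joining two
terminals. This edge is an ear that is not in $C$, contrary to (1). Hence no
edge of $R$ joins two terminals. Note also that $Q$, being shortest, is an
induced path of $R$.

Let $w$ and $w'$ be the neighbours of $s$ and $t$ on $Q'$, respectively. By the
last paragraph, they are neither terminals nor vertices of $Q$. So they have
degree at least $4$ in $F$, and each lies in a piece.

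Now let $L$ be any piece, and let $Z$ be a cycle of $L$ given by (2). Two
consecutive light vertices of $Z$ cannot both be terminals, and cannot both lie
on $Q$. So $Z$ has an edge $zr$, where $z$ is a light inner vertex of $Q$ and
$r\notin\{s,t\}$ is a terminal. Following $Q$ from either end to $z$ and then
taking $zr$ gives an ear. Neither of these ears is shorter than $Q$, so
$Q=szt$. Thus every piece contains the unique inner vertex of $Q$, and $L$ is
the only piece. As $L$ meets $Q'$ in at most one vertex, we obtain $w=w'$,
$Q'=swt$, and $s,t\notin V(L)$. In particular, $R=Q\cup Q'\cup L$ is connected.
Since $Q$ was an arbitrary shortest ear, we have also proved the following.
\begin{enumerate}
\item[(3)] \emph{In every ear of length $2$, the middle vertex has degree $4$
in $R$, and the ends have degree $2$ in $R$ and the same two neighbours in
$R$.}
\end{enumerate}

By (3) for the ear $szr$, the neighbours of $r$ in $R$ are $z$ and $w$. So $w$
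lies on $Z$, and it is the one vertex of $Z$ that is not light. Let $q$ be the
neighbour of $z$ on $Z$ other than $r$. Suppose that $q\ne w$. Then $q$ is
light, so it is a terminal different from $r,s,t$. Two of the paths $zrw$,
$zsw$, $ztw$ form an even cycle. If $zpw$ is the third, then the ear $pzq$
shares no edge with this cycle, contrary to (1). Therefore $q=w$.

By (3), $z$ and $w$ have degree $4$ in $R$, while $r,s,t$ have degree $2$. As
$R$ is connected, it is the union of the triangles $zwr$, $zws$, $zwt$; see
Figure~\ref{fig}. Each of them is odd by (1), since the other two terminals are
joined by an ear through $z$. Together the triangles cover $zw$ three times and
every other edge of $R$ once. So $R$ is odd, and since $G$ is even, $K$ is odd
as well.

Being odd and Eulerian, $K$ contains an odd cycle. By Lemma~\ref{lem:both}, it
has an $s$-$t$ path $P$ such that the cycle $P\cup Q$ is odd. The union of $P$
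with the triangles $zws$ and $zwt$ is a subdivision of $K_4$ in which the three
subdivided triangles through $z$ are odd. By Lemma~\ref{lem:k4}(i), $G$ has an
odd-$K_4$-minor. This contradiction proves Theorem~\ref{thm:signed}, and with
it Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{conlon}
J.~G. Conlon, \emph{Even cycles in graphs}, J. Graph Theory \textbf{45} (2004),
163--223.

\bibitem{gerards}
A.~M.~H. Gerards, \emph{Graphs and polyhedra: binary spaces and cutting
planes}, CWI Tract 73, Centrum voor Wiskunde en Informatica, Amsterdam, 1990.

\bibitem{GHM}
L.~A. Goddyn, J.~van~den Heuvel, and S.~McGuinness, \emph{Removable circuits in
multigraphs}, J. Combin. Theory Ser. B \textbf{71} (1997), 130--143.

\bibitem{HOV}
T.~Huynh, S.~Oum, and M.~Verdian-Rizi, \emph{Even-cycle decompositions of
graphs with no odd-$K_4$-minor}, European J. Combin. \textbf{65} (2017), 1--14;
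arXiv:1211.1868.

\bibitem{jackson}
B.~Jackson, \emph{Removable cycles in $2$-connected graphs of minimum degree at
least four}, J. London Math. Soc. (2) \textbf{21} (1980), 385--392.

\bibitem{mader}
W.~Mader, \emph{Kreuzungsfreie $a,b$-Wege in endlichen Graphen}, Abh. Math.
Sem. Univ. Hamburg \textbf{42} (1974), 187--204.

\bibitem{regular}
P.~D. Seymour, \emph{Decomposition of regular matroids}, J. Combin. Theory Ser.
B \textbf{28} (1980), 305--359.

\bibitem{planar}
P.~D. Seymour, \emph{Even circuits in planar graphs}, J. Combin. Theory Ser. B
\textbf{31} (1981), 327--338.

\bibitem{TT}
C.~Thomassen and B.~Toft, \emph{Non-separating induced cycles in graphs}, J.
Combin. Theory Ser. B \textbf{31} (1981), 199--224.

\bibitem{nok5}
C.-Q. Zhang, \emph{On even circuit decompositions of Eulerian graphs}, J. Graph
Theory \textbf{18} (1994), 51--57.

\end{thebibliography}
\end{document}
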